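# Consistency of maximum likelihood in general hidden Markov models, without entropy rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Douc, Moulines, Olsson and van Handel that the maximum likelihood estimator in a general hidden Markov model is strongly consistent. We compare the true and the false likelihoods with a product of block marginals. Markov's inequality and Birkhoff's theorem then suffice, and neither an entropy rate nor the Shannon–McMillan–Breiman theorem is needed. The proof also makes no use of the exponential rate in the original separation hypothesis. As a supplement, we show that this hypothesis is equivalent to ordinary identifiability, so geometric ergodicity and concentration inequalities are not needed to verify it.

## 1. Introduction

### Known results

Consistency of the maximum likelihood estimator (MLE) in hidden Markov models was proved by Baum and Petrie [3] for finite state and observation spaces, and by Leroux [11] for a finite state space. Later results, such as [9], allowed general state spaces under uniform mixing conditions. Douc, Moulines, Olsson and van Handel [8, Theorem 1] removed those conditions. Their theorem allows noncompact state spaces, vanishing observation densities, a periodic true chain and nonergodic alternatives.

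The proof in [8] compares each normalized log-likelihood with a constant, the entropy rate of the data. It rests on three ingredients:

- Barron's Shannon–McMillan–Breiman theorem for densities [2];
- linear growth of relative entropy, deduced from an exponential separation hypothesis, (A6) below;
- a lemma from filter stability theory [15, Lemma 3.7], used to change the initial law.

To verify (A6) on general state spaces, [8, Section 5] assumes geometric ergodicity and proves a concentration inequality by regeneration.

I know of no other proof of the theorem in its full generality. The papers [6] and [12] adapt the same method to other models. Douc and Moulines [7] use filter forgetting, which requires positive observation densities and local Doeblin conditions. Douc, Roueff and Sim [10] identify the maximizers of the limiting log-likelihood without any rate of ergodicity. They assume positive observation densities, a unique invariant law for every parameter, and a stationary solution of the filter recursion. The assumptions of [8] imply neither set of hypotheses.

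### What is new

We compare the likelihoods with a *probability density* instead of a constant. Cut the $n$ observations into blocks, and let $H$ be the product of the true marginal densities of the blocks.

- The true likelihood is eventually at least $H/n^2$, simply because $H$ integrates to one.
- A false likelihood is exponentially smaller than $H$ as soon as one block carries more relative entropy than the fixed cost of making a cut. It is therefore enough that relative entropy tends to infinity, at any speed.

This proves the full theorem, with (A6) weakened, and uses none of the three ingredients above. The whole proof is Section 3. Beyond elementary measure theory, it uses only Birkhoff's theorem and the textbook facts about Harris chains stated in Section 2, all of which [8] also uses.

Section 4 is not needed for the main theorem. It shows that (A6) is equivalent to identifiability, which replaces the use of [8, Section 5] in applications.

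**Borrowed ideas.** The compactness argument is Wald's [16], and maximizing over the initial state to get submultiplicativity is Leroux's device [11]. The bound (4) and the averaging over block offsets are as in [8]. The Markov–Borel–Cantelli step is a standard one, found in Algoet and Cover [1, Lemma 1]; we need nothing else from their sandwich argument. The use of subadditivity to turn separation without a rate into an exponential gap resembles Bowen's proof of uniqueness of equilibrium states [5]. Section 4 uses Krylov–Bogolyubov averaging and the amplification of tests by blocking, as in Schwartz [14].

## 2. The theorem

Let $\mathsf X,\mathsf Y$ be Polish spaces and $\Theta$ a compact metric space. Under the parameter $\theta$, the hidden chain $(X_k)_{k\ge0}$ has kernel $Q_\theta$. Given this chain, the observations $Y_k$ are independent, with densities $g_\theta(X_k,\cdot)$ with respect to a $\sigma$-finite measure written $dy$. Both $Q$ and $g$ are jointly measurable. Suprema of Borel functions over Borel sets are universally measurable [4, Proposition 7.47], and expectations are understood accordingly.

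For a measure $\rho$ on $\mathsf X$ and a word $y_0^n=(y_0,\dots,y_n)$, put
$$
p_\theta^\rho(y_0^n)=\int\rho(dx_0)\,g_\theta(x_0,y_0)\prod_{i=1}^nQ_\theta(x_{i-1},dx_i)\,g_\theta(x_i,y_i).
$$
If $\rho$ is a probability, these are the densities of the law $P_\theta^\rho$ of $Y=(Y_k)_{k\ge0}$. A superscript $x$ stands for $\delta_x$. We write $T$ for the shift on $\mathsf Y^{\mathbb N}$, and identify a set $A\subset\mathsf Y^{n+1}$ with the event $\{Y_0^n\in A\}$.

Fix the true parameter $\theta^*$ and a set $\Theta_*\ni\theta^*$ of parameters regarded as equivalent to it. This set is denoted $[\theta^*]$ in [8]. Assumptions (A1)–(A6) below are those of [8].

**(A1)** $Q_{\theta^*}$ is positive Harris recurrent.

Let $\pi$ be its unique invariant law. The data have law $P=P_{\theta^*}^\pi$, with expectation $E$ and densities $f=p_{\theta^*}^\pi$. "Almost surely" refers to $P$ unless stated otherwise. We use two standard consequences of (A1).

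- $P$ is stationary and ergodic, because the chain $(X_k,Y_k)$ has a unique invariant law.
- The hidden chain has a period $d$ and periodic classes $C_1,\dots,C_d$, each of $\pi$-measure $1/d$. For every probability $\rho$ carried by $C_i$,
$$
\|\rho Q_{\theta^*}^{nd}-\pi(\,\cdot\mid C_i)\|_{TV}\longrightarrow0. \tag{1}
$$
If $d=1$ we take $C_1=\mathsf X$. See [13, Sections 5.4 and 13.3].

**(A2)** $E\log^+\sup_xg_{\theta^*}(x,Y_0)<\infty$ and $E|\log f(Y_0)|<\infty$.

**(A3)** There are an integer $l\ge1$, a $\sigma$-finite measure $\lambda$ and a measurable function $q$ such that, for all $\theta\notin\Theta_*$, we have $Q_\theta^l(x,dx')=q_\theta(x,x')\lambda(dx')$ and $|q_\theta|_\infty<\infty$.

**(A4)** Each $\theta\notin\Theta_*$ has a neighborhood $U=U_\theta$ and an integer $r=r_\theta\ge 0$ such that
$$
\sup_{\eta\in U}|q_\eta|_\infty<\infty,\qquad
E\log^+\sup_{\eta\in U}\sup_x g_\eta(x,Y_0)<\infty,\qquad
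E\log^+\sup_{\eta\in U}p_\eta^\lambda(Y_0^r)<\infty .
$$

**(A5)** For $\theta\notin\Theta_*$ and $n\ge r_\theta$, the map $\eta\mapsto p_\eta^\lambda(Y_0^n)$ is almost surely upper semicontinuous at $\theta$.

Suppose that $\theta\notin\Theta_*$ and $p_\theta^\lambda(Y_0^r)>0$ almost surely. This variable is also almost surely finite, by (A4). Put
$$
\tilde p_\theta(y_0^n)=f(y_0^r)\,\frac{p_\theta^\lambda(y_0^n)}{p_\theta^\lambda(y_0^r)},\qquad n\ge r,
$$
with value zero where the denominator is $0$ or $\infty$. Since $\int p_\theta^\lambda(y_0^{n+1})\,dy_{n+1}=p_\theta^\lambda(y_0^n)$, these are consistent probability densities. They define a law $\tilde P_\theta$ on $\mathsf Y^{\mathbb N}$.

**(A6)** For every such $\theta$ there are measurable sets $A_n\subset\mathsf Y^{n+1}$ with
$$
\liminf_nP(A_n)>0,\qquad\limsup_nn^{-1}\log\tilde P_\theta(A_n)<0 .
$$

We need only the following weaker condition.

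**(S)** For every such $\theta$ there are measurable sets $A_n\subset\mathsf Y^{n+1}$ with
$$
\liminf_nP(A_n)>0,\qquad\tilde P_\theta(A_n)\to0 .
$$

Fix an initial probability $\nu$. An *approximate MLE* is a sequence of estimators $\hat\theta_n=\hat\theta_n(Y_0^n)$ such that, almost surely,
$$
n^{-1}\log p_{\hat\theta_n}^\nu(Y_0^n)\ge\sup_{\theta\in\Theta}n^{-1}\log p_\theta^\nu(Y_0^n)-o(1).
$$

**Theorem 1.** *Assume (A1)–(A5) and (S). Assume also that either*

*(i) $\pi\ll\nu$, or*

*(ii) $g_{\theta^*}>0$ everywhere and $\nu(C_i)>0$ for all $i$.*

*Then for every closed set $F\subset\Theta\setminus\Theta_*$,*
$$
\limsup_{n\to\infty}\frac1n\log\sup_{\eta\in F}\frac{p_\eta^\nu(Y_0^n)}{p_{\theta^*}^\nu(Y_0^n)}<0\qquad\text{almost surely.}
$$
*Consequently every approximate MLE converges to $\Theta_*$ almost surely.*

This contains [8, Theorem 1]. Indeed, (A6) implies (S), the first case of that theorem falls under (i), and its other two cases are (ii).

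## 3. Proof of Theorem 1

### Preliminaries

If a random element $Z$ has density $a$, and $b\ge0$ is measurable, then
$$
\mathbb E\,\frac{b(Z)}{a(Z)}=\int_{\{a>0\}}b\ \le\int b. \tag{2}
$$

For a word $w$, put $M_\eta(w)=\sup_xp_\eta^x(w)$. For a single letter, $M_\eta(y)=\sup_xg_\eta(x,y)$. The Markov property gives, for words $u$ and $v$,
$$
p_\eta^\rho(uv)\le p_\eta^\rho(u)M_\eta(v),\qquad\text{and hence}\qquad M_\eta(uv)\le M_\eta(u)M_\eta(v). \tag{3}
$$
For $\eta\notin\Theta_*$, bound the first $l$ observation densities by their suprema and apply (A3) to the law of $X_l$. This gives
$$
M_\eta(y_0^{l+n})\le|q_\eta|_\infty\,M_\eta(y_0)\cdots M_\eta(y_{l-1})\;p_\eta^\lambda(y_l^{l+n}). \tag{4}
$$

The hypothesis on $\nu$ enters only through the next lemma.

**Lemma 2.** $P\ll P_{\theta^*}^\nu$.

*Proof.* This is immediate under (i). Assume (ii), and drop the subscript $\theta^*$. Let $P^\nu(A)=0$. For $u\in\mathsf Y^n$ put $A_u=\{y:uy\in A\}$. Whatever the initial law, the conditional probability of $\{Y\in A\}$ given $X_0^n$ is
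$$
\int_{\mathsf Y^n}P^{X_n}(A_u)\prod_{i=0}^{n-1}g(X_i,u_i)\,du .
$$
Since $g>0$, this is positive exactly when $X_n$ lies in $S_n=\{x:\int P^x(A_u)\,du>0\}$. Hence $\nu Q^n(S_n)=0$ and $P(A)\le\pi(S_n)$. Applying (1) to $\rho=\nu(\cdot\mid C_i)$ gives $\pi(S_{nd}\mid C_i)\to0$ for each $i$. Thus $P(A)=0$. ∎

In particular, $0<p_{\theta^*}^\nu(Y_0^n)<\infty$ almost surely, so the ratio in the theorem is well defined.

Now fix $\theta\notin\Theta_*$. Take $U$ and $r$ from (A4), with $U$ open. Set
$$
K=\sup_{\eta\in U}|q_\eta|_\infty,\qquad G(y)=\sup_{\eta\in U}M_\eta(y),\qquad
V_k=\log^+\frac{G(Y_k)}{f(Y_k)},\qquad L_n(\eta)=\frac{p_\eta^\lambda(Y_0^n)}{f(Y_0^n)} .
$$
Then
$$
EV_0<\infty,\qquad E\log^+\sup_{\eta\in U}L_n(\eta)<\infty\quad(n\ge r). \tag{5}
$$
The first bound follows from (A2) and (A4). For the second, (3) gives
$$
\sup_{\eta\in U}L_n(\eta)\le\Big(\sup_{\eta\in U}p_\eta^\lambda(Y_0^r)\prod_{i=r+1}^nG(Y_i)\Big)\cdot\frac1{\prod_{i=0}^nf(Y_i)}\cdot\frac{\prod_{i=0}^nf(Y_i)}{f(Y_0^n)} .
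$$
The three factors have integrable $\log^+$ by (A4), (A2) and (2), respectively. All expected logarithms below are therefore defined in $[-\infty,\infty)$.

### Step 1. The expected log-ratio tends to $-\infty$

Write $L_n=L_n(\theta)$. We claim that $E\log L_n\to-\infty$.

If $P(L_r=0)>0$, then (3) gives $P(L_n=0)>0$, so $E\log L_n=-\infty$ for all $n\ge r$.

Otherwise, take the sets $A_n$ from (S), and let
$$
Z_n=\frac{L_n}{L_r}=\frac{\tilde p_\theta(Y_0^n)}{f(Y_0^n)} .
$$
For $t>0$, the inequality $\log z\le z$ gives $\log Z_n\le Z_n\exp(t\mathbf 1_{A_n})-t\mathbf 1_{A_n}$. Taking expectations and using (2),
$$
E\log L_n\le E\log^+L_r+1+e^t\tilde P_\theta(A_n)-tP(A_n).
$$
Let $n\to\infty$ and then $t\to\infty$. This proves the claim.

### Step 2. One block length works on a ball

By Step 1, fix $N\ge r$ such that
$$
\log K+l\,EV_0+E\log L_N(\theta)<0 .
$$
As an open ball $B\subset U$ centered at $\theta$ shrinks, $\sup_{\eta\in B}L_N(\eta)$ decreases almost surely to $L_N(\theta)$, by (A5). By (5) and monotone convergence, we can fix $B$ so that the stationary sequence
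$$
W_k=\log K+\sum_{i=0}^{l-1}V_{k+i}+\Big(\log\sup_{\eta\in B}L_N(\eta)\Big)\circ T^{k+l}
$$
satisfies $EW_0^+<\infty$ and $EW_0<0$.

Put $m=l+N+1$, and define a probability density on $\mathsf Y^m$ by
$$
h(y_0^{m-1})=f(y_0)\cdots f(y_{l-1})\,f(y_l^{m-1}).
$$
By (4) and the definition of $V_k$, almost surely, for all $k$ and all $\eta\in B\setminus\Theta_*$,
$$
M_\eta(Y_k^{k+m-1})\le e^{W_k}h(Y_k^{k+m-1}),\qquad M_\eta(Y_k)\le e^{V_k}f(Y_k). \tag{6}
$$

### Step 3. Compare both likelihoods with a product density

Let $n\ge2m$ and $0\le j<m$. Partition $\{0,\dots,n\}$ into the blocks $\{k,\dots,k+m-1\}$ with $k$ in
$$
I_{n,j}=\{k:0\le k\le n-m+1,\ k\equiv j \pmod m\},
$$
and singletons, of which there are fewer than $m$ at each end. Let $H_{n,j}(y_0^n)$ be the product of $h$ over the blocks and $f$ over the singletons. It is a probability density on $\mathsf Y^{n+1}$.

*The false likelihoods.* Put $R_n=\sum_{i=0}^{m-1}(V_i+V_{n-i})$. Since $p_\eta^\nu\le M_\eta$, inequalities (3) and (6) give
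$$
\sup_{\eta\in B\setminus\Theta_*}p_\eta^\nu(Y_0^n)\le H_{n,j}(Y_0^n)\,\exp\Big(R_n+\sum_{k\in I_{n,j}}W_k\Big). \tag{7}
$$

*The true likelihood.* By (2) and Markov's inequality, the bound
$$
H_{n,j}(Y_0^n)\le n^2\,p_{\theta^*}^\nu(Y_0^n) \tag{8}
$$
fails with $P_{\theta^*}^\nu$-probability at most $n^{-2}$. By Borel–Cantelli, (8) holds for all $j$ and all large $n$, $P_{\theta^*}^\nu$-almost surely. By Lemma 2, the same is true $P$-almost surely.

Combine (7) and (8), take logarithms, and average over $j$. Almost surely, for all large $n$,
$$
\log\sup_{\eta\in B\setminus\Theta_*}\frac{p_\eta^\nu(Y_0^n)}{p_{\theta^*}^\nu(Y_0^n)}\le2\log n+R_n+\frac1m\sum_{k=0}^{n-m+1}W_k .
$$
Since $EV_0<\infty$, we have $V_n/n\to0$ and hence $R_n/n\to0$ almost surely. Birkhoff's theorem applies to $(W_k)$ because $EW_0^+<\infty$. It yields
$$
\limsup_{n\to\infty}\frac1n\log\sup_{\eta\in B\setminus\Theta_*}\frac{p_\eta^\nu(Y_0^n)}{p_{\theta^*}^\nu(Y_0^n)}\le\frac{EW_0}m<0\qquad\text{almost surely.} \tag{9}
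$$

### Step 4. Compactness

A closed set $F\subset\Theta\setminus\Theta_*$ is covered by finitely many of the balls $B$, so (9) proves the first assertion of the theorem. An approximate MLE satisfies
$$
\liminf_{n\to\infty}\frac1n\log\frac{p_{\hat\theta_n}^\nu(Y_0^n)}{p_{\theta^*}^\nu(Y_0^n)}\ge0,
$$
so almost surely it lies outside $F$ for all large $n$. Taking $F=\{\eta:\operatorname{dist}(\eta,\Theta_*)\ge1/k\}$ for $k=1,2,\dots$ completes the proof. ∎

## 4. Supplement: separation is equivalent to identifiability

For $\theta\notin\Theta_*$, consider the following condition.

**(I)** No $Q_\theta$-invariant probability $\rho$ satisfies $P_\theta^\rho=P$.

The kernel $Q_\theta$ may have one invariant law, several, or none.

**Theorem 3.** *Assume (A1), (A3) and (A4). At each $\theta\notin\Theta_*$, conditions (I), (S) and (A6) are equivalent.*

Thus, if $\Theta_*$ contains every parameter that has $P$ as a stationary observation law, the separation hypothesis can be deleted from Theorem 1.

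In the setting of (A3), Theorem 3 also contains [8, Theorem 2]. That result deduces (A6) from $V$-uniform ergodicity of $Q_\theta$, a moment condition, and the requirement that the stationary observation law differ from $P$. The last requirement is (I).

*Proof.* Fix $\theta$ and drop it from the notation. Keep $K$, $r$ and $L_n$ from Section 3. Clearly (A6) implies (S).

**(S) implies (I).** Suppose that $\rho$ is invariant and $P^\rho=P$. Then $\rho=\rho Q^l\le K\lambda$, so $L_n\ge1/K$ almost surely for every $n$. In particular, $\tilde P$ is defined. By (2),
$$
\tilde P(A_n)\ge E[\mathbf 1_{A_n}L_n/L_r]\ge K^{-1}E[\mathbf 1_{A_n}/L_r].
$$
Since $1/L_r>0$ almost surely, $\tilde P(A_n)\to0$ forces $P(A_n)\to0$. So (S) fails.

For the other two implications we may assume that $L_r>0$ almost surely, since otherwise (S) and (A6) are vacuous at $\theta$. We use two observations.

- Under $\tilde P$, the sequence $T^{r+1}Y$ has law $P^\xi$ for some probability $\xi$. Indeed, $p^\lambda(uv)/p^\lambda(u)=p^{\xi_u}(v)$, where $\xi_u$ is the law of $X_{r+1}$ given $Y_0^r=u$, computed by Bayes' formula from the prior $\lambda$. Take $\xi=\int\xi_uf(u)\,du$.
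- The sets $D_t=\{u\in\mathsf Y^{r+1}:p^\lambda(u)\le tf(u)\}$ satisfy $P(D_t)\to1$ as $t\to\infty$. Moreover, $p^\lambda(y_0^n)\le t\,\tilde p(y_0^n)$ for almost every $y_0^n$ with $y_0^r\in D_t$.

**(I) implies (S).** Fix $D=D_t$ with $P(D)>0$. Choose a countable algebra $\mathcal A$ that contains $D$ and generates the $\sigma$-field of $\mathsf Y^{\mathbb N}$. Let
$$
\Gamma=\Big\{y:\ \frac1n\sum_{k=0}^{n-1}\mathbf 1_A(T^ky)\to P(A)\ \text{ for all }A\in\mathcal A\Big\}.
$$
Then $T^{-1}\Gamma=\Gamma$, and $P(\Gamma)=1$ by Birkhoff's theorem. By bounded convergence, $P$ is the only stationary law carried by $\Gamma$.

It suffices to show that $\psi(x)=P^x(\Gamma)$ vanishes identically. In that case $\tilde P(\Gamma)=P^\xi(\Gamma)=0$, and we obtain (S) by choosing $A_n\in\sigma(Y_0^n)$ with $(P+\tilde P)(A_n\triangle\Gamma)\to0$.

Suppose instead that $\psi(x_0)>0$. The probabilities
$$
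\rho_n=\frac1n\sum_{k=l}^{l+n-1}Q^k(x_0,\cdot)
$$
are bounded by $K\lambda$. Since $L^1(\lambda)$ is separable, weak-* compactness gives a subsequence and a measure $\rho\le K\lambda$ such that $\rho_n(\phi)\to\rho(\phi)$ for all $\phi\in L^1(\lambda)$. We work along this subsequence.

Every measurable $\phi\ge0$ is an increasing limit of nonnegative functions in $L^1(\lambda)$, so $\rho(\phi)\le\liminf\rho_n(\phi)$. Hence $\rho(\mathsf X)\le1$, and for $\lambda(A)<\infty$,
$$
\rho Q(A)\le\liminf\rho_nQ(A)=\lim\rho_n(A)=\rho(A).
$$
By $\sigma$-finiteness, $\rho Q\le\rho$. These measures have the same finite mass, so $\rho Q=\rho$.

Now take $\phi(x)=P^x(\Gamma\cap D)\le\psi(x)$. We have $\lambda(\phi)\le\int_Dp^\lambda\le t$, so $\phi\in L^1(\lambda)$. By the definition of $\Gamma$,
$$
\rho(\psi)\ge\rho(\phi)=\lim\int_\Gamma\frac1n\sum_{k=l}^{l+n-1}\mathbf 1_D\circ T^k\,dP^{x_0}=\psi(x_0)P(D)>0 .
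$$
Normalize $\rho$ to a probability, and let $\mathbb P$ be the stationary law of $(X,Y)$ started from it. Then $\mathbb P(Y\in\Gamma)>0$.

Since $\Gamma$ is shift invariant, $\psi(X_n)=\mathbb P(Y\in\Gamma\mid X_0^n,Y_0^{n-1})$. By martingale convergence, $\mathbb E|\psi(X_n)-\mathbf 1_\Gamma(Y)|\to0$. By stationarity, this expectation does not depend on $n$. Hence $\mathbf 1_\Gamma(Y)=\psi(X_0)$, $\mathbb P$-almost surely.

Conditioning on the invariant event $\{Y\in\Gamma\}$ preserves stationarity. By the last identity, it amounts to starting the chain from $\rho'=\rho(\cdot\mid\psi=1)$. So $\rho'$ is invariant and $P^{\rho'}(\Gamma)=1$. Therefore $P^{\rho'}=P$, contradicting (I).

**(S) implies (A6).** Take the sets $A_n$ from (S). Choose $t$ and $\delta>0$ so that $A_n'=A_n\cap D_t$ satisfies $P(A_n')\ge2\delta$ for all large $n$. By (A3),
$$
\sup_xP^x(T^{-l}A_n')\le K\int_{A_n'}p^\lambda(y_0^n)\,dy_0^n\le Kt\,\tilde P(A_n)\longrightarrow0 .
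$$
So for a large fixed $N$, the event $J=T^{-l}A_N'$ satisfies $P(J)\ge2\delta$ and $\sup_xP^x(J)\le4^{-1/\delta}$. It depends only on the first $m=l+N+1$ observations.

Let $k=\lfloor(n-r)/m\rfloor$. Let $\hat A_n\subset\mathsf Y^{n+1}$ be the event that at least $\delta k$ of the $k$ events $T^{-(r+1+im)}J$, $0\le i<k$, occur.

Under $P$, the expected fraction that occur is at least $2\delta$, so $P(\hat A_n)\ge\delta$. Under $\tilde P$, the Markov property shows that any $s$ specified events among them all occur with probability at most $4^{-s/\delta}$. A union bound gives
$$
\tilde P(\hat A_n)\le2^k\,4^{-k}=2^{-k}.
$$
Since $k/n\to1/m$, the sets $\hat A_n$ satisfy (A6). ∎
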